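\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ud}{\underline{\delta}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem*{terminology}{Terminology}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\title{Pencils of prescribed topological degree on all real curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit degree from which on every real curve has a covering of $\PP^1$ with prescribed topological degrees on its real components. For non-dividing curves, $M$-curves and dividing curves with at most two real components the bound is optimal. For dividing curves we also determine, in a large range, exactly which coverings exist on a dense subset of the moduli space. If such a curve has one real component the answer is complete, and we find the minimal number of real pencils of degree $g/2+1$ of each topological degree.
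\end{abstract}

\begin{subject}
14H51; 14P25; 30F50
\end{subject}

\begin{keywords}
real curve, pencil, topological degree, Brill-Noether Theory, harmonic measure
\end{keywords}

\section*{Introduction}

Let $X$ be a real curve of genus $g$ with real components $C_1,\dots,C_s$. A real morphism $X\to\PP^1$ of degree $k$ winds $C_i$ some number $\delta_i\geq0$ of times around $\PP^1(\R)$, and $k=\sum\delta_i+2m$ with $m\geq0$. Coppens and Huisman proved that for $k\geq3$ all values allowed by elementary topology occur on \emph{some} curve of each topological type \cite[Theorem 2]{CH}. They deduced that these values occur on a non-empty \emph{open} subset of the moduli space if the Brill-Noether number is non-negative \cite[Theorem 7]{CH}. (Topological invariants of such morphisms were studied earlier by Natanzon \cite{Na}.) In this paper we replace ``some curve'' by ``every curve'', and ``open'' by ``dense''.

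We prove that every real curve has such a morphism as soon as
\[
k\geq g+1+\sum_i\max(\delta_i-1,0).
\]
For all non-dividing topological types and for $M$-curves this condition is also necessary, unless all $\delta_i$ vanish. For dividing curves with all $\delta_i$ positive the bound can be lowered by $2(\min\delta_i-1)$, as long as $k>g$. For $s\leq 2$ the result is then again exact for all $k>g$ (Theorem \ref{thm:all}). The earlier results of this kind known to us concern separating morphisms, which is the case $m=0$ \cite{Ah,Ga,KS,Or}.

On a dense set of curves much lower degrees can occur. Consider a dividing type whose halves have genus $p$, and let $\delta_1\geq\dots\geq\delta_s$. If $s=1$ or $\delta_{s-1}>\max(\delta_s,m)$, we prove that the morphism exists on a dense set of curves if and only if $2m+\delta_s\geq p+1$, with strict inequality when $\delta_s=0$ (Theorem \ref{thm:dense}). In particular, for dividing curves with one real component, the complex Brill-Noether theorem for pencils holds over $\R$ for each positive topological degree separately.

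For those curves we also count pencils. We show that a Petri curve of genus $2p$ has at least $\binom pm-\binom p{m-1}$ real pencils of degree $p+1$ and topological degree $p+1-2m$, and that all these bounds are attained simultaneously (Theorem \ref{thm:count}). The existence for $m=0$ is a theorem of Gabard \cite{Ga}, and the case of genus $4$ is \cite[Proposition 10]{CH}.

We do not obtain a classification in all cases. Remarks \ref{rem:all} and \ref{rem:dense} say what remains open.

Section 1 contains three constructions. Section 2 treats coverings that exist on every curve, and Section 3 those that exist on a dense set of curves. The pencils are counted in Section 4.

\begin{terminology}
\end{terminology}

A smooth real curve $X$ has \emph{topological type} $(g,s,a)$ if it has genus $g$, if $X(\R)$ has $s$ components, and if $X(\C)\setminus X(\R)$ has $2-a$ components. It is \emph{dividing} if $a=0$, and then we put $p=(g+1-s)/2$. Except for auxiliary curves we assume $g\geq2$ and $s\geq1$. Curves come with a numbering $C_1,\dots,C_s$ of their real components. Open and dense sets are taken in the moduli space of numbered real curves of a given type, with its classical topology.

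A \emph{covering} is a non-constant real morphism $f:X\to\PP^1$. Its \emph{topological degree} is $\ud=(\delta_1,\dots,\delta_s)$, where $\delta_i$ is the absolute value of the degree of $f:C_i\to\PP^1(\R)$. For a vector $v$ we write $|v|=\sum|v_i|$. A \emph{datum} is a pair $(k,\ud)$ with $k\geq1$, $\ud\in\Z_{\geq0}^s$ and
\[
k=|\ud|+2m\qquad\text{for an integer }m\geq0 .
\]
The degree and the topological degree of a covering form a datum, and we say that $X$ \emph{realizes} it. We use the transitive relation
\[
(k',\ud')\preceq(k,\ud)\iff k'+|\ud-\ud'|\leq k .
\]
Since all numberings are allowed, we may assume that the datum to be realized satisfies $\delta_1\geq\dots\geq\delta_s$.

A covering $f$ is \emph{unobstructed} if $H^1(X,f^*\mathcal O(2))=0$. This always holds if $\deg f\geq g$. We call $X$ a \emph{Petri curve} if $H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K)$ is injective for all invertible sheaves $L$ on $X_\C$. By Gieseker's theorem \cite{Gi} this holds on a dense Zariski open subset of $M_g$, hence on a dense open set of real curves of each type. On a Petri curve every covering is unobstructed, by the base point free pencil trick, and its degree $k$ satisfies $\rho^1_k(g):=2k-g-2\geq0$.

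\section{Constructions}

\subsection{Construction I: adding a real point}

For separating morphisms, statements like the following one are \cite[Proposition 3.2]{KS} and \cite[Theorem 1]{MO}.

\begin{lemma}\label{lem:add}
Let $(k,\ud)$ be a datum. If $X$ has an unobstructed covering $f$ with datum $(k',\ud')\preceq(k,\ud)$, then $X$ realizes $(k,\ud)$.
\end{lemma}

\begin{proof}
We may assume that the fibers $D_0$ and $D_\infty$ of $f$ are reduced. No non-zero holomorphic differential vanishes on $D_0+D_\infty$. So the map $(D_0',D_\infty')\mapsto[D_0'-D_\infty']$ from pairs of real divisors to $\Pic^0(X)(\R)$ is a submersion at $(D_0,D_\infty)$.

Fix $x\in C_i$ outside these fibers. For all $y\in C_i\setminus\{x\}$ close to $x$ we obtain a real function with divisor $D_0'+y-D_\infty'-x$, where $D_0',D'_\infty$ are close to $D_0,D_\infty$. It has degree $k'+1$, and it is unobstructed by semicontinuity.

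On a real component, a function with simple zeros and poles changes sign exactly at these points. Its local degrees at the poles are therefore determined, up to a common sign, by the cyclic order of the zeros and poles. Inserting the adjacent pair $x,y$ keeps the old local degrees and adds a new one, which is $1$ or $-1$ according to the side of $x$ on which $y$ lies. So we can replace $\delta_i'$ by either of $|\delta'_i\pm1|$ and keep the other entries. After $|\ud-\ud'|$ steps we reach $\ud$. The number of remaining steps is even, and we use them to raise and lower $\delta_1$ alternately.
\end{proof}

\subsection{Construction II: divisors on a half of a dividing curve}

Let $X$ be dividing and let $S$ be a component of $X(\C)\setminus X(\R)$. Collapsing each boundary circle $C_i$ to a point $c_i$ gives a closed oriented surface $\Sigma=S\cup\{c_1,\dots,c_s\}$ of genus $p$. A \emph{divisor} on $\Sigma$ is a finite integral combination of points. We call it \emph{trivial} if it is supported on $\{c_1,\dots,c_s\}$.

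Let $\omega_i:\Sigma\to[0,1]$ be the harmonic measure of $C_i$. It is continuous, positive on $S$, equal to $1$ at $c_i$ and equal to $0$ at the other $c_j$. Also $\sum\omega_i=1$. Let $G(\cdot,z)$ be the Green function of $S$. Choose loops $\lambda_1,\dots,\lambda_{2p}$ in $S$ that form a symplectic basis of $H_1(\Sigma,\Z)$, and put
\[
\alpha_j(z)=\frac1{2\pi}\int_{\lambda_j}*dG(\cdot,z)\ \in\R/\Z .
\]
The integral tends to $0$ at the boundary and jumps by $\pm1$ when $z$ crosses $\lambda_j$. Hence $\alpha_j:\Sigma\to\R/\Z$ is continuous, harmonic on $S$ and zero at the $c_i$. Up to sign it represents the class dual to $\lambda_j$. We extend $\alpha=(\alpha_1,\dots,\alpha_{2p})$ and the $\omega_i$ additively to divisors.

By Schwarz reflection, the formula $u=(f-\sqrt{-1})/(f+\sqrt{-1})$ identifies coverings $f$ with non-constant meromorphic functions $u$ on $\overline S$ such that $|u|=1$ on the boundary. Let $D_f=\sum n_zz$ be the divisor of $u$ on $S$. Then
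\[
\deg f=\sum|n_z|,\qquad \log|u|=-\sum n_zG(\cdot,z).
\]
Therefore $\alpha(D_f)=0$, and $\omega_i(D_f)$ is the winding number of $u$ along $C_i$. The converse is the classical theorem of Abel for bordered surfaces (compare \cite{Ah,Bo,Ga}). We need it in the following form.

\begin{lemma}\label{lem:abel}
Let $A,B$ be effective divisors on $\Sigma$ such that $D=A-B$ is non-trivial. Assume $\alpha(D)=0$ and $d_i=\omega_i(D)\in\Z$ for all $i$. Then $D|_S=D_f$ for a covering $f$ whose datum is $\preceq(\deg A+\deg B,(|d_1|,\dots,|d_s|))$.
\end{lemma}

\begin{proof}
Removing a point $c_i$ from $A$ or $B$ lowers $\deg A+\deg B$ by one, changes $d_i$ by one, and changes nothing else. Removing a common point of $A$ and $B$ does not change $D$. So we may assume that $A$ and $B$ are disjoint and contained in $S$. Write $D=\sum n_zz$. The loops $\lambda_j$ and the boundary circles generate $H_1(\overline S,\Z)$. So all conjugate periods of $-\sum n_zG(\cdot,z)$ lie in $2\pi\Z$, and this function is $\log|u|$ for some $u$ as above.
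\end{proof}

\subsection{Construction III: a family of divisors}

Gabard \cite{Ga} finds separating morphisms by applying a topological degree argument to Abel's theorem. We follow this idea. The additional ingredients are divisors with points of both signs, and a control of each winding number separately.

For $i<s$ choose a piecewise smooth arc $\gamma_i:[0,1]\to\Sigma$ from $c_i$ to $c_s$ with interior in $S$. For $\theta\in\R$ and $q=\lfloor\theta\rfloor$ put
\[
\ell_i(\theta)=\gamma_i(\theta-q)-(q+1)c_i+qc_s .
\]
This is a continuous path of divisors of degree $0$, with $\ell_i(q)=q(c_s-c_i)$ for $q\in\Z$. Put $E_i(\theta)=\ell_i(\theta)$ for $\theta\geq0$. For $\theta<0$ we either put $E_i(\theta)=-\ell_i(-\theta)$ and call $i$ \emph{reflected}, or put $E_i(\theta)=\ell_i(\theta)$ and call $i$ \emph{straight}. At most one index is allowed to be straight.

Fix $n,b\geq0$ and let $P=\Sigma^n\times\Sigma^b\times\R^{s-1}$. For $\xi\in P$, let $A_0$ be the sum of its first $n$ points, let $B_0$ be the sum of the next $b$ points, and let $\theta_1,\dots,\theta_{s-1}$ be its real coordinates. We define
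\[
D(\xi)=A_0-B_0+\sum_{i<s}E_i(\theta_i),\qquad
Q_\pm(\xi)=\sum_{i:\ \pm\theta_i>0}\lfloor|\theta_i|\rfloor .
\]
The map $\Phi=(\alpha,\omega_1,\dots,\omega_{s-1})$ has values in $T=(\R/\Z)^{2p}\times\R^{s-1}$, a manifold of dimension $g$. Note that $\Phi(c_s)=0$. Define $\Psi:P\to T$ by $\Psi(\xi)=\Phi(D(\xi))$, and let $Z=\Psi^{-1}(0)$.

\begin{lemma}\label{lem:family}
The map $\Psi$ is proper and has the following properties.
\begin{enumerate}
\item On $Z$ one has $Q_+\leq n$ and $Q_-\leq b$.
\item If $n+b=p$, then $\Psi$ has degree $\pm p!$.
\item If $n+b=p+1$ and $n>b$, then $D(\xi)$ is non-trivial for some $\xi\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in Z$, $I=\{i:\theta_i>0\}$ and $\omega_I=\sum_{i\in I}\omega_i$. We have $\omega_I(A_0-B_0)\leq n$. The number $\omega_I(E_i(\theta_i))$ is $\leq-\lfloor\theta_i\rfloor$ for $i\in I$, is $\leq0$ for a reflected $i\notin I$, and is $<1$ for a straight $i\notin I$. As $\omega_I(D(\xi))=0$, we get $Q_+<n+1$. Similarly let $J=\{i:\theta_i<0\}$. Then $\omega_J(A_0-B_0)\geq-b$, while $\omega_J(E_i(\theta_i))$ is $\geq\lfloor|\theta_i|\rfloor$ for $i\in J$ and $\geq0$ for $i\notin J$. Hence $Q_-\leq b$. This proves part 1.

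The last $s-1$ coordinates of $\Psi$ differ from $-\theta=(-\theta_1,\dots,-\theta_{s-1})$ by a bounded function. So $\Psi$ is proper, and it is properly homotopic to the map $\xi\mapsto(\alpha(A_0-B_0),-\theta)$. Let $v_1,v_1',\dots,v_p,v'_p$ be a symplectic basis of $H^1(\Sigma,\Z)$. Let $\pi_l$ be the projections of $\Sigma^{n+b}$, and put $\epsilon_l=1$ for $l\leq n$ and $\epsilon_l=-1$ for $l>n$. Up to sign, the orientation class of $(\R/\Z)^{2p}$ pulls back under $\alpha(A_0-B_0)$ to
\[
\prod_{j=1}^p\Big(\sum_l\epsilon_l\pi_l^*v_j\Big)\Big(\sum_l\epsilon_l\pi_l^*v_j'\Big).
\]
Integrate this class over any $p$ of the factors. A term contributes only if each of these factors receives $v_j$ and $v_j'$ for the same $j$. There are $p!$ such terms, and each contributes $1$. This proves part 2.

For part 3 choose a coordinate disc in $S$, with center $z_0$, that misses the arcs. Let $\beta:\Sigma\to\PP^1(\C)$ map this disc homeomorphically onto $\C$ and its complement to $\infty$. We take $\beta$ holomorphic near $z_0$, with $\beta(z_0)=0$. Identify $\PP^n(\C)$ with the space of effective divisors of degree $n$ on $\PP^1(\C)$, and define $\beta_\pm:P\to\PP^n(\C)$ by
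\[
\beta_+(\xi)=\beta(A_0),\qquad\beta_-(\xi)=\beta(B_0)+(n-b)\infty .
\]
If $H$ is the hyperplane class, then $\eta:=\beta_+^*H-\beta_-^*H=\sum\epsilon_l\pi_l^*[\mathrm{pt}]$. For a generator $\tau$ of $H^g_c(T,\Z)$ the computation above gives
\begin{equation}\label{eq:eta}
\int_P\eta\cup\Psi^*\tau=\pm\,p!\,(n-b)\neq0 .
\end{equation}
Suppose $D(\xi)$ is trivial for all $\xi\in Z$. Then $\beta_+=\beta_-$ on $Z$. So these maps are homotopic on a neighborhood of $Z$, and $\eta$ vanishes there. Since $\Psi^*\tau$ comes from $H^g(P,P\setminus Z)$, this contradicts \eqref{eq:eta}.
\end{proof}

\section{Existence of pencils with prescribed topological degree on every real curve}

For $\delta_1\geq\dots\geq\delta_s\geq0$ we put $\sigma=\sum_i\max(\delta_i-1,0)$ and
\[
e=\begin{cases}
\sigma&\text{if }a=1\text{ or }\delta_s=0,\\
\max(\sigma-2(\delta_s-1),\,0)&\text{if }a=0\text{ and }\delta_s\geq1 .
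\end{cases}
\]

\begin{theorem}\label{thm:all}
Let $(g,s,a)$ be the topological type of a real curve and let $(k,\ud)$ be a datum. If
\begin{equation}\label{eq:bound}
k\geq g+1+e,
\end{equation}
then every real curve of type $(g,s,a)$ realizes $(k,\ud)$. Condition \eqref{eq:bound} is also necessary for this in each of the following cases:
\begin{enumerate}
\item $\ud\neq\underline0$, and $a=1$ or $s=g+1$;
\item $k>g$ or $k$ is odd, and $a=1$ or $s\in\{1,2,g+1\}$.
\end{enumerate}
If \eqref{eq:bound} fails in one of these cases, then no hyperelliptic curve of type $(g,s,a)$ realizes $(k,\ud)$, for any numbering of its components.
\end{theorem}

We prove the existence in Sections \ref{sec:easy} and \ref{sec:div}, and the necessity in Section \ref{sec:hyp}.

\subsection{The case $k\geq g+1+\sigma$}\label{sec:easy}

Put $\delta_i'=\min(\delta_i,1)$ and $k'=k-\sigma=|\ud'|+2m$. Consider the reduced divisors that consist of $\delta_i'$ points on each $C_i$ and $m$ pairs of conjugate non-real points. They form a non-empty open subset of the real locus of the symmetric product $X^{(k')}$, so they are Zariski dense. Since $k'\geq g+1$, a general effective divisor of degree $k'$ moves without base points. Hence one of our divisors is a fiber of a covering. This covering is unobstructed, and its fiber shows that its topological degree is $\ud'$. Now Lemma \ref{lem:add} applies.

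\subsection{The case $a=0$ and $\delta_s\geq1$}\label{sec:div}

Here \eqref{eq:bound} says that $k\geq g+1$ and $m+\delta_s\geq p+1$. If $m\geq p$ we are in the previous case. So we assume $1\leq n:=p-m\leq\delta_s-1$. We use Construction III with $b=m$, with the index $s-1$ straight (if $s\geq2$) and the other indices reflected.

Assume $X$ does not realize $(k,\ud)$. We are going to remove the zeros of $\Psi$ by a small perturbation, in contradiction with Lemma \ref{lem:family}.

\subsubsection{Step 1: spaces of divisors}

Let $\varepsilon\in\{+,0,-\}^{s-2}$ (the empty vector if $s\leq2$), and let $j(\varepsilon)$ be its number of zeros. For $i\leq s-2$ put $d_i^\varepsilon=\delta_i$, $0$ or $-1$ according as $\varepsilon_i$ is $+$, $0$ or $-$. For $i\geq s-1$ put $d_i^\varepsilon=\delta_i$. Let $k_\varepsilon=|d^\varepsilon|+2m$. Then
\begin{equation}\label{eq:keps}
k_\varepsilon\geq g+1-j(\varepsilon).
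\end{equation}
Indeed, $k_\varepsilon=k$ if $s=1$, and otherwise $k_\varepsilon\geq2m+2\delta_s+s-2-j(\varepsilon)\geq2p+s-j(\varepsilon)$.

Let $M_\varepsilon$ be the space of pairs $(A,B)$ of effective divisors on $\Sigma$ with $\deg A+\deg B=k_\varepsilon$ and $\deg A-\deg B=\sum d_i^\varepsilon$. Extend the smooth structure of $S$ to $\Sigma$ and choose an auxiliary complex structure on this smooth surface. This makes $M_\varepsilon$ a compact smooth manifold of dimension $2k_\varepsilon$. Put
\[
\Psi_\varepsilon(A,B)=\Phi\Big(A-B-\sum d_i^\varepsilon c_i\Big),\qquad F_\varepsilon=\Psi_\varepsilon^{-1}(0).
\]
We call $\varepsilon'$ a \emph{face} of $\varepsilon$ if it arises by replacing some signs by $0$. There is then an embedding $M_{\varepsilon'}\subset M_\varepsilon$. It adds $\delta_ic_i$ to $A$ for each replaced $+$, and $c_i$ to $B$ for each replaced $-$. The map $\Psi_\varepsilon$ restricts to $\Psi_{\varepsilon'}$.

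We claim that $F_\varepsilon$ is covered by finitely many smooth images of manifolds of dimension at most $k_\varepsilon$. Let $(A,B)\in F_\varepsilon$. Since $\sum\omega_i=1$, we have $\omega_i(A-B)=d_i^\varepsilon$ for all $i\leq s$. By Lemma \ref{lem:abel}, either $A-B$ is trivial, and we put $k'=0$, or $(A-B)|_S=D_f$ for a covering $f$ of some degree $k'$ with datum $\preceq(k,\ud)$. By Lemma \ref{lem:add} and our assumption, $k'\leq g-1$.

The tangent spaces $H^0(f^*\mathcal O(2))$ of the scheme of morphisms of degree $k'$ have dimension at most $k'+1$, by Clifford's theorem. Multiplying $u$ by a constant of modulus $1$ does not change $D_f$. So the divisors $D_f$ with $\deg f=k'$ form a semi-algebraic set of dimension at most $k'$. Up to finitely many choices, $(A,B)$ is determined by $(A-B)|_S$ and by the common part of $A|_S$ and $B|_S$. The degree $l$ of this common part satisfies $k'+2l\leq k_\varepsilon$. Hence the ordered tuples of the points of $A|_S$ and $B|_S$ lie in finitely many semi-algebraic sets of dimension at most $k_\varepsilon$. The claim follows.

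\subsubsection{Step 2: lifting the family}

Let $\psi:\R\to\R$ be the continuous function that is the identity on $[0,\infty)$ and, for all integers $q\geq0$, has slope $1$ on $[-2q-1,-2q]$ and slope $0$ on $[-2q-2,-2q-1]$. Let $r:P\to P$ apply $\psi$ to $\theta_1,\dots,\theta_{s-2}$. This is a proper map of degree $1$, so $\Psi\circ r$ has non-zero degree.

The functions $Q_\pm$ are upper semicontinuous with integer values. By Lemma \ref{lem:family}, $r^{-1}(Z)$ therefore has a compact polyhedral neighborhood $U$ on which $Q_+\circ r\leq n$ and $Q_-\circ r\leq m$. Let $U_\varepsilon\subset U$ be the subpolyhedron on which, for $i\leq s-2$, one has $\theta_i\geq0$, $\theta_i=0$ or $\theta_i\leq0$ according as $\varepsilon_i$ is $+$, $0$ or $-$. It has dimension at most $g-j(\varepsilon)$.

For $i\leq s-2$ and $\theta\leq0$ let $y_i(\theta)=\gamma_i(\dist(\theta,2\Z))$. Then
\[
E_i(\psi(\theta))+y_i(\theta)-c_i=
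\begin{cases}
qc_i-qc_s&\text{on }[-2q-1,-2q],\\
y_i(\theta)+qc_i-(q+1)c_s&\text{on }[-2q-2,-2q-1].
\end{cases}
\]
For $\xi\in U_\varepsilon$ put
\[
B=B_0+\sum_{\varepsilon_i=-}y_i(\theta_i),\qquad
A=B+D(r(\xi))+\sum_{i=1}^s d_i^\varepsilon c_i+(m-n)c_s .
\]
Thus $A$ is the sum of $A_0+(\delta_s+m-n)c_s$, of the divisors $E_i(\psi(\theta_i))+y_i(\theta_i)-c_i$ for $\varepsilon_i=-$, and of the divisors $\ell_i(\theta_i)+\delta_ic_i$ for those $i<s$ with $d_i^\varepsilon=\delta_i$. In the last kind of summand the coefficient of $c_i$ is at least $\delta_i-1-n\geq0$. The total coefficient of $c_s$ is at least
\[
\delta_s+m-n-Q_-(r(\xi))-1\geq0 ,
\]
where the term $-1$ comes from the straight index. So $A$ is effective.

We obtain continuous maps $\kappa_\varepsilon:U_\varepsilon\to M_\varepsilon$, $\xi\mapsto(A,B)$. They are compatible with the embeddings of faces, and $\Psi_\varepsilon\circ\kappa_\varepsilon=\Psi\circ r$ on $U_\varepsilon$.

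\subsubsection{Step 3: general position}

By \eqref{eq:keps} and Step 1, the closed set $F_\varepsilon$ has codimension greater than $\dim U_\varepsilon$ in $M_\varepsilon$. We treat the vectors $\varepsilon$ in order of decreasing $j(\varepsilon)$. When we reach $\varepsilon$, the map $\kappa_\varepsilon$ already avoids $F_\varepsilon$ on $U_{\varepsilon'}$ for all proper faces $\varepsilon'$. By general position, an arbitrarily small homotopy that is constant on those subpolyhedra makes it avoid $F_\varepsilon$ everywhere. Using the homotopy extension property, we extend this homotopy successively to small compatible homotopies for all vectors having $\varepsilon$ as a face.

In the end the maps $\Psi_\varepsilon\circ\kappa_\varepsilon$ glue to a map $U\to T\setminus\{0\}$ that is arbitrarily close to $\Psi\circ r$. This is impossible, since $\Psi\circ r$ has non-zero degree and all its zeros lie in the interior of $U$. Hence $X$ realizes $(k,\ud)$.

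\subsection{Hyperelliptic curves}\label{sec:hyp}

Let $X$ be the curve $y^2=h(x)$, with $h$ real and square free of degree $2g+2$, and let $\iota$ be its hyperelliptic involution. We recall the following from \cite[Section 6]{GH}. If $h$ has $2s>0$ real roots, then $X$ has type $(g,s,1)$ for $s\leq g$, and is an $M$-curve for $s=g+1$. In these cases $\iota$ reverses each $C_i$ and has two fixed points on it. If $h>0$, then $X$ has type $(g,1,0)$ for even $g$ and $(g,2,0)$ for odd $g$. In the last case $\iota$ exchanges $C_1$ and $C_2$. Every hyperelliptic curve with real points has one of these forms.

Let $f$ be a covering with datum $(k,\ud)$, and assume first that $f\neq f\circ\iota$. After a real automorphism of $\PP^1$, the function $u=(f-\sqrt{-1})/(f+\sqrt{-1})$ is finite and non-zero at the $2g+2$ fixed points of $\iota$. Then $w=u/(u\circ\iota)$ equals $1$ at these points. It is not identically $1$, so it takes this value at most $2k$ times. Moreover $|w|=1$ on $X(\R)$.

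If $h$ has real roots, then $w$ has winding number $\pm2\delta_i$ on $C_i$. So $w=1$ at no fewer than $2\delta_i-2$ further points of $C_i$, and $2k\geq2g+2+2\sigma$. For type $(g,2,0)$ the winding numbers on both components are of the form $\pm\delta_1\pm\delta_2$, and no fixed point is real. So $2k\geq2g+2+2(\delta_1-\delta_2)$, while $e\leq\delta_1-\delta_2$. For type $(g,1,0)$ we have $2k\geq 2g+2$ and $e=0$. In all cases \eqref{eq:bound} holds.

Now assume $f=f\circ\iota$. Then $k$ is even. If $h$ has real roots then $\ud=\underline0$, and for type $(g,2,0)$ we have $\delta_1=\delta_2$. So $e=0$, and \eqref{eq:bound} holds if $k>g$. This finishes the proof of Theorem \ref{thm:all}.\qed

\begin{remark}\label{rem:all}
For $m=0$ the theorem agrees with the separating semigroups of $M$-curves, found by Kummer and Shaw \cite{KS}, and of hyperelliptic curves, found by Orevkov \cite{Or}.

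Two questions remain open. For the types that contain hyperelliptic curves, we do not decide in general which data with $k\leq g$ that come from coverings with $f=f\circ\iota$ are realized on every curve. For dividing types with $3\leq s\leq g-1$ there are no hyperelliptic curves. There Proposition \ref{prop:cap} below shows that \eqref{eq:bound} is necessary if $m=0$, but we do not claim this for $m>0$.
\end{remark}

\section{Brill-Noether Theory on a dense set of real curves}

The condition $\rho^1_k(g)\geq0$ of \cite[Theorem 7]{CH} is not enough for existence on a dense set.

\begin{proposition}\label{prop:cap}
Let $I\subset\{1,\dots,s\}$, and assume that $I$ is a proper subset if $a=0$. If a dense set of curves of type $(g,s,a)$ realizes $(k,\ud)$, then
\[
\rho^1_k(g)\geq\sum_{i\in I}(2\delta_i-1).
\]
\end{proposition}

\begin{proof}
Let $r=\#I$. Choose a real curve $Y$ of type $(g-r,s-r,a)$ on which every non-constant function has degree at least $(g-r+2)/2$. Choose $r$ pairs of conjugate non-real points on $Y$, and identify the two points of each pair. This gives a geometrically irreducible stable real curve $X_0$ with $r$ isolated real nodes. In a versal real deformation these nodes have equations $x^2+y^2=t_i$. The fibers with all $t_i>0$ form an open set of curves of type $(g,s,a)$, as in \cite[Construction II]{CH}. We number the $r$ new circles by $I$. By assumption there is a sequence of such fibers $X_\nu\to X_0$ having coverings $f_\nu$ with datum $(k,\ud)$.

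Let $\mathcal A$ be a high power of the relative dualizing sheaf. Multiplication by a real section of $\mathcal A\otimes f_\nu^*\mathcal O(-1)$ turns the pencil of $f_\nu$ into a real two-dimensional subspace of $H^0(X_\nu,\mathcal A)$. The spaces of sections of $\mathcal A$ form a vector bundle. So, along a subsequence, suitable real bases of these subspaces converge to two independent sections on $X_0$. As $X_0$ is geometrically irreducible, their quotient is a covering $f$ of $Y$. After real automorphisms of $\PP^1$, we have $f_\nu\to f$ locally uniformly outside a finite set that contains the nodes.

Take a real value whose fiber under $f$ is reduced and avoids this finite set. For large $\nu$, the fiber of $f_\nu$ has $\deg f$ points close to it, and at least $\delta_i$ other points on $C_i$ for each $i\in I$. Hence
\begin{equation}\label{eq:cap}
k-\sum_{i\in I}\delta_i\geq\deg f\geq(g-r+2)/2 .
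\end{equation}
This is the stated inequality.
\end{proof}

\begin{theorem}\label{thm:dense}
Let $(g,s,0)$ be a dividing type and let $(k,\ud)$ be a datum with $\delta_1\geq\dots\geq\delta_s$. Assume $s=1$ or $\delta_{s-1}>\max(\delta_s,m)$. Then the following are equivalent.
\begin{enumerate}
\item Every Petri curve of type $(g,s,0)$ realizes $(k,\ud)$.
\item A dense set of curves of type $(g,s,0)$ realizes $(k,\ud)$.
\item $2m+\delta_s\geq p+1$, and the inequality is strict if $\delta_s=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $t=\delta_s$. Clearly 1 implies 2.

Assume 2. Inequality \eqref{eq:cap} for $I=\{1,\dots,s-1\}$ gives $2m+t\geq p+1$. Suppose $t=0$ and $2m=p+1$. Theorem \ref{thm:count}, whose proof does not use the present section, provides a Petri curve $Y$ of type $(2p,1,0)$ that does not realize $(p+1,(0))$. We use this $Y$ in the proof of Proposition \ref{prop:cap}. Equality holds in \eqref{eq:cap}, so all points on $C_s$ of the chosen fiber of $f_\nu$ are close to the fiber of $f$. Comparing local degrees shows that $f$ has topological degree $(0)$, a contradiction. So 3 holds.

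Assume 3, and let $X$ be a Petri curve. Put $b=\min(m,\lfloor p/2\rfloor)$ and $n=p+1-b$. Then
\[
n>b,\qquad b\leq m,\qquad n\leq m+t .
\]
The last inequality is immediate if $b=m$. If $b<m$ then $n=\lceil p/2\rceil+1\leq m+1$, and even $n\leq m$ if $2m\geq p+2$.

Use Construction III with all indices reflected. By Lemma \ref{lem:family} there is $\xi\in Z$ with $D(\xi)$ non-trivial. Let $q_i=\lfloor|\theta_i|\rfloor$, and let $\varepsilon_i=\pm1$ be the sign of $\theta_i$, with $\varepsilon_i=1$ if $\theta_i=0$. The divisor
\[
D'=A_0-B_0+\sum_{i<s}\varepsilon_i\,\gamma_i(|\theta_i|-q_i)
\]
differs from $D(\xi)$ by a trivial divisor. It satisfies $\alpha(D')=0$ and $\omega_i(D')=\varepsilon_i(q_i+1)$ for $i<s$. Since $\sum_i\omega_i(D')=\deg D'$, we get
\[
d:=\omega_s(D')=n-b-Q_++Q_-\geq-b .
\]
Lemma \ref{lem:abel} gives a covering with datum $\preceq(n+b+s-1,(q_1+1,\dots,q_{s-1}+1,|d|))$. It is unobstructed because $X$ is a Petri curve. By Lemma \ref{lem:add} it suffices to show that the last pair is $\preceq(k,\ud)$. With $W=\sum_{i<s}\max(q_i+1-\delta_i,0)$, this means
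\[
R:=n+b-Q_+-Q_-+2W+\big||d|-t\big|\leq2m+t .
\]
If $W=0$, the triangle inequality gives
\[
R\leq n+b+|n-b-t|=\max(2n-t,2b+t)\leq2m+t .
\]
If $W>0$, then $s\geq2$, and we put $\mu=\delta_{s-1}-1\geq\max(t,m)$. An index with $\varepsilon_i=-1$ has $q_i\leq b\leq\mu$, so it does not contribute to $W$. Hence $W\leq Q_+-\mu$, and
\[
R\leq2n-2\mu-d+\big||d|-t\big| .
\]
From $d\geq-m$ we get $-d+||d|-t|\leq\max(t,2m-t)\leq2\mu-t$. Therefore $R\leq2n-t\leq2m+t$.
\end{proof}

\begin{remark}\label{rem:dense}
For $s=1$ there is no extra hypothesis. The data realized on a dense set of curves are exactly those with $\rho^1_k(g)\geq0$, except for $(g/2+1,(0))$.

For $s\geq2$, Lemma \ref{lem:add} allows one to increase $m$ on a Petri curve. So the hypothesis is only needed for the least $m$ that satisfies condition 3. In particular the theorem holds for all $k$ if $\delta_{s-1}>\delta_s$ and $2\delta_{s-1}+\delta_s\geq p+4$. If $\delta_{s-1}=\delta_s>m$, one can apply the theorem with $\delta_s-1$ and then add a point. This decides all cases except $2m+\delta_s=p+1$. We do not know the exact condition in general for the other data with $s\geq2$, nor for non-dividing types.

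Gabard \cite{Ga} proved that every dividing curve has a separating morphism of degree at most $p+s$, and Coppens \cite{Co} proved that this bound is attained. Gabard's bound corresponds to $b=0$ in the proof above.
\end{remark}

\section{The number of real pencils of minimal degree on dividing curves with one real component}

A complex Petri curve of genus $2p$ has exactly $\frac1{p+1}\binom{2p}p$ pencils of degree $p+1$. They are complete and base point free. For a real Petri curve $X$ of type $(2p,1,0)$ and $0\leq2m\leq p+1$, let $N_m(X)$ be the number of those pencils that are real and have topological degree $p+1-2m$. Put
\[
b_m=\binom pm-\binom p{m-1}=\frac{p!\,(p+1-2m)}{m!\,(p+1-m)!}.
\]

\begin{theorem}\label{thm:count}
Every Petri curve $X$ of type $(2p,1,0)$ satisfies $N_m(X)\geq b_m$ for all $m$. On a non-empty open set of such curves equality holds for all $m$. In particular, the minimal number of real pencils of degree $p+1$ on a Petri curve of this type is $\binom p{\lfloor p/2\rfloor}$.
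\end{theorem}

\begin{proof}
We first prove the inequality. We may assume $n:=p+1-m>m$. Take $b=m$ in Construction III. The maps $\Psi$ and $\beta_\pm$ and the class $\eta$ descend to $M=\Sigma^{(n)}\times\Sigma^{(m)}$. As $P\to M$ has degree $n!\,m!$, formula \eqref{eq:eta} gives
\begin{equation}\label{eq:ballot}
\int_M\eta\cup\Psi^*\tau=\pm b_m .
\end{equation}

Let $F\subset M$ be the zero set of $\Psi$, and let $F_0\subset F$ be the closed set of pairs $(A,B)$ with $A-B$ trivial. There is no covering of degree less than $p+1$. So by Lemma \ref{lem:abel}, a point of $F\setminus F_0$ consists of disjoint divisors in $S$ with $A-B=D_f$, where $f$ has degree $p+1$ and winding number $n-m>0$. For a given pencil, such functions $f$ form one orbit of $\mathrm{PSL}_2(\R)$. Hence $F\setminus F_0$ is a disjoint union of $N_m(X)$ open discs
\[
\Delta_f=\big\{\big(f^{-1}(w)|_S,\ f^{-1}(\overline w)|_S\big):\operatorname{Im}w>0\big\}.
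\]

On the complex manifold $S^{(n)}\times S^{(m)}$ the map $\Psi$ is a submersion along these discs. Indeed, by reflection, a non-trivial real combination of the $d\alpha_j$ is the imaginary part of a non-zero real holomorphic differential on $X$. If this combination annihilates the image of $d\Psi$ at $(A,B)$, then the differential vanishes on $A+B$. It therefore vanishes on $A+B+\overline A+\overline B\in|f^*\mathcal O(2)|$. This is impossible, because $f$ is unobstructed.

Choose the point $z_0$ in the definition of $\beta$ such that $f(z_0)$ is a non-real regular value for each of the finitely many real pencils. The line bundle $\Lambda=\Hom(\beta_-^*\mathcal O(1),\beta_+^*\mathcal O(1))$ has first Chern class $\eta$. Let $\zeta_\pm$ be the pull-back under $\beta_\pm$ of a linear form that defines the hyperplane of divisors containing $0$. On $F_0$ we have $\beta_+=\beta_-$. We define a section of $\Lambda|_F$ to be the identity on $F_0$ and $\zeta_+/\zeta_-$ on each disc.

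A limit point of $\Delta_f$ in $F_0$ arises from a value $w\in\PP^1(\R)$, so its divisors do not contain $z_0$. The section is therefore continuous along $F_0$. On $\Delta_f$ it is finite and non-zero except at one point, where $w$ is $f(z_0)$ or $\overline{f(z_0)}$. There it has a zero or a pole of winding number $\pm1$. Rescaling by a positive function on a punctured neighborhood turns a pole into a zero. Now extend the section continuously to $M$. The number \eqref{eq:ballot} is the sum of the local indices at the common zeros of this section and $\Psi$. There are $N_m(X)$ of these, each of index $\pm1$. Hence $N_m(X)\geq b_m$.

To obtain equality, let $(Y,y)$ be a general pointed complex curve of genus $p$, and put $k=p+1$. We use three known facts.
\begin{itemize}
\item The vanishing orders $a_0<a_1$ at $y$ of any $g^1_k$ on $Y$ satisfy $a_0+a_1\leq k$ \cite[Theorem 4.5]{EH}.
\item For $2m<k$, exactly $b_m$ pencils $g^1_k$ on $Y$ have vanishing orders $(m,k-m)$ at $y$ \cite[Theorem A]{HM}.
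\item In a one-parameter smoothing of a curve of compact type, every isolated refined limit linear series with Brill-Noether number $0$ is a limit of linear series on the smooth fibers \cite[Section 3]{EH}.
\end{itemize}

Let $X_0$ be the real curve obtained by joining $Y$ to its conjugate $\overline Y$ at $y$ and $\overline y$. By the first fact, every limit $g^1_k$ on $X_0$ is refined, and its two aspects have the same vanishing orders $(m,k-m)$ for some $m$. By the second fact, the number of limit pencils is
\[
\sum_mb_m^2=\frac1{p+1}\binom{2p}p .
\]
(For this identity, cut a Dyck path of length $2p$ in the middle.) Conjugation exchanges the two components, so exactly $\sum b_m=\binom p{\lfloor p/2\rfloor}$ limit pencils are invariant.

Choose a real one-parameter smoothing $X_t$ of $X_0$ whose generic fiber is a Petri curve, and whose real locus near the node is $z\overline z=t$. For small $t>0$ the curve $X_t$ is a Petri curve of type $(2p,1,0)$. By the third fact, specialization maps its pencils of degree $k$ onto the limit pencils. Both sets have the same size, so this map is bijective. It commutes with conjugation, hence $\sum N_m(X_t)=\sum b_m$. Together with the inequalities this gives $N_m(X_t)=b_m$ for all $m$. Finally, in a family of Petri curves the pencils of degree $k$ form a finite unramified covering of the base. So the numbers $N_m$ are locally constant.
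\end{proof}

\begin{remark}
For $p=2$ one finds the two pencils of topological degrees $(3)$ and $(1)$ of \cite[Proposition 10]{CH}. For $p=5$, every Petri curve of type $(10,1,0)$ has at least $1$, $4$ and $5$ real pencils $g^1_6$ of topological degrees $(6)$, $(4)$ and $(2)$ respectively.

Real curves with exactly $\binom p{\lfloor p/2\rfloor}$ real pencils of degree $p+1$ were constructed by Cools and Coppens \cite{CC} from a symmetric chain of loops. The numbers $b_m$ occur in their count, and our degeneration is a variant of theirs. The new point is that $b_m$ is a lower bound on all Petri curves of this type, for each topological degree. Lower bounds of a similar kind for rational curves with prescribed ramification points are due to Mukhin and Tarasov \cite{MT} and to Levinson and Purbhoo \cite{LP}.
\end{remark}

\end{document}
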